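# Entangled Bose-Einstein condensation for arbitrary couplings

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a mixture of two species of pseudospin-½ bosons with interspecies spin exchange, in the single-mode approximation. Wang and Shi found its ground states when the six couplings obey three relations. We drop all three. We give explicit necessary and sufficient conditions for global minima of the classical energy, which fix the whole phase diagram, including its first-order boundaries. For large atom numbers and almost all couplings, we then derive the quantum ground state, a nearest-integer formula for its magnetization, and its entanglement entropy including the constant term. On a six-dimensional set of couplings we also obtain the exact threshold for entanglement at every atom number. The stability expected by Wang and Shi holds in the collinear regimes, but fails in the crossover and singlet regimes.

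## I. Introduction

The ground state of a Bose gas with spin need not be a product state [1]. In a mixture of two pseudospin-½ species, spin exchange between unlike atoms can produce a condensate of interspecies singlet pairs, known as entangled Bose-Einstein condensation (BEC) [2,3]. With one orbital for each species and spin state, the Hamiltonian is, up to a constant [4],

$$
H=2K_e(S_{ax}S_{bx}+S_{ay}S_{by})+J_zS_{az}S_{bz}+B_aS_{az}+B_bS_{bz}+C_aS_{az}^2+C_bS_{bz}^2 .\tag{1}
$$

Here $\mathbf S_\alpha$ is the collective spin of species $\alpha=a,b$, with $S_\alpha=N_\alpha/2$. We take $N_a\ge N_b\ge1$, $N=N_a+N_b$ and $K_e\ne0$.

Wang and Shi [4] solved (1) for

$$
B_a=B_b=B,\qquad C_a=C_b=C,\qquad J_z=2K_e+2C ,\tag{2}
$$

where the total spin is conserved. They found polarized entangled BEC, in which singlet pairs coexist with aligned unpaired atoms, and they expected their states to survive departures from (2).

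Wu and Shi [5] allowed any $J_z$ but set $B_\alpha=C_\alpha=0$, and used approximate expansions about the classical minima. XXZ-coupled equal spins in unequal fields, without the $C_\alpha$ terms, were studied in Refs. [6,7]; Ref. [7] gives the hyperbolic border of the aligned state. The classical limit of (1) is a two-sublattice magnet. Its canted, spin-flop and biconical states are well known for equivalent sublattices [8,9] and for isotropic ferrimagnets [10].

In this paper all six couplings are independent. The difficulty is that the energy can have several local minima, so that local stability does not identify the ground state. We resolve this with three square decompositions of the exchange energy, which together decide global minimality exactly. We know of no earlier such criterion for this model. The passage to the quantum problem adapts standard semiclassical ideas [11–13], with proofs included.

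Section II gives the ground states in the various regimes, and Sec. III their bosonic form. Entanglement and stability are discussed in Sec. IV, and Sec. V is a summary. The proofs are in the Appendices.

## II. Ground states in the full parameter space

Let $|X,Y\rangle$ be the eigenstates of $S_{az}$ and $S_{bz}$. The magnetization $M=X+Y\in N/2+\mathbb Z$ is conserved, and we always choose ground states with definite $M$.

A rotation of $\mathbf S_b$ by $\pi$ about $z$ reverses $K_e$, so the off-diagonal elements of $H$ can be made negative [14]. By the Perron–Frobenius theorem, each sector then has a unique lowest state, with positive amplitudes. Its expansion in $|X,M-X\rangle$ is a Schmidt decomposition. Hence a ground state is entangled exactly when $|M|<N/2$.

### A. The regimes

Put $s_\alpha=(N_\alpha+1)/2$ and define the reduced couplings

$$
k=|K_e|s_as_b,\qquad j=J_zs_as_b,\qquad c_\alpha=C_\alpha s_\alpha^2,\qquad h_\alpha=B_\alpha s_\alpha .
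$$

The classical energy on the square $|x|,|y|\le1$ is

$$
U=c_ax^2+c_by^2+jxy+h_ax+h_by-g,\qquad g=2k\sqrt{(1-x^2)(1-y^2)} .\tag{3}
$$

For an interior point $P=(x,y)$, let

$$
t=\sqrt{\frac{1-y^2}{1-x^2}},\qquad \kappa=\frac{1+\operatorname{sgn}(j)\,xy}{\sqrt{(1-x^2)(1-y^2)}},
$$

$$
\Gamma(P)=\inf_{\zeta>0}\Big[\frac{c_a\zeta}{t}+\frac{c_bt}{\zeta}+k\max\Big(\zeta+\frac1\zeta,\,2\kappa\Big)\Big].\tag{4}
$$

Either sign may be used if $j=0$. The infimum is elementary, because the bracket is a combination of $\zeta$, $1/\zeta$ and $1$ on each of at most three intervals.

For a corner $(\eta_a,\eta_b)$, with $\eta_\alpha=\pm1$ and $\eta=\eta_a\eta_b$, let

$$
\epsilon_\alpha=-\eta_\alpha h_\alpha-2c_\alpha-\eta j,\qquad q=c_au^2+c_bv^2+\eta juv,
$$

$$
\Phi(u,v)=\begin{cases}4k\sqrt{uv}, & q\ge-k\sqrt{uv}\,(u+v),\\[4pt]
\dfrac{|q|(u+v)-|u-v|\sqrt{q^2-4k^2u^2v^2}}{uv}, &\text{otherwise.}\end{cases}\tag{5}
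$$

Here $u,v\ge0$, and $\Phi$ is extended to the axes by continuity.

**Theorem 1.** Let $k>0$, with the other five couplings arbitrary. Every global minimizer of $U$ is an interior point or a corner.

(a) An interior point $P$ is a global minimizer if and only if

$$
h_a=-2(c_a+kt)x-jy,\qquad h_b=-jx-2(c_b+k/t)y,\tag{6}
$$

$$
|j|\le\Gamma(P).\tag{7}
$$

(b) A corner is a global minimizer if and only if

$$
\epsilon_au+\epsilon_bv\ge\Phi(u,v)\quad\text{for all }u,v\ge0,\ u+v=1 .\tag{8}
$$

(c) Call the couplings *regular* if a corner satisfies (8) strictly, or if an interior point satisfies (6) with $|j|<\Gamma$, $c_a+kt>0$ and $c_b+k/t>0$. The minimizer is then unique. For any $k,j,c_a,c_b$, the nonregular fields $(h_a,h_b)$ form a closed set of measure zero.

(d) If two interior minimizers coexist, there is a $\tau>0$ such that $\det A=0$ and $(h_a,h_b)-\mathbf h_0$ lies in the range of $A$, for one of the three choices

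$$
A=\begin{pmatrix}2c_a+2k\tau&j\\ j&2c_b+2k/\tau\end{pmatrix},\qquad \mathbf h_0=0,
$$

$$
A=\begin{pmatrix}2c_a&j\mp k(\tau+1/\tau)\\ j\mp k(\tau+1/\tau)&2c_b\end{pmatrix},\qquad \mathbf h_0=k(\tau-1/\tau)(1,\pm1).
$$

The plane of the fields thus contains four convex collinear regions (8). The canted region is the image under (6) of the points obeying (7).

By (d), first-order transitions between two canted states lie on explicit straight lines. These are finite in number unless $c_a=c_b=0$ and $|j|=2k$. Appendix A gives an example of such a transition.

### B. Large atom numbers

Let $N\to\infty$ with $N_a/N$ converging to a limit in $(0,1)$. Let $K_e,J_z,C_\alpha$ and $B_\alpha/N$ converge, with $\lim K_e\neq0$. This scaling is natural because the effective fields contain interaction terms proportional to the atom numbers [4]. The reduced couplings divided by $N^2$ then converge, and the conditions of Theorem 1 are unaffected by this rescaling.

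Near an interior minimizer $P=(x,y)$, define

$$
\partial=s_a^{-1}\partial_x-s_b^{-1}\partial_y,\qquad \omega=\sqrt{g\,\partial^2U},\qquad \mathbf s=(s_a,s_b),
$$

$$
M_*=s_ax+s_by-\tfrac12\,\mathbf s\cdot(\nabla^2U)^{-1}\nabla\omega .\tag{9}
$$

Here $\nabla^2U$ is the Hessian matrix. All quantities are evaluated at $P$, with the actual couplings at the given $N$.

**Theorem 2.** Suppose that the limiting couplings are regular. For all large $N$, the function $U$ has a unique minimizer $P$, and the ground states of (1) are as in Table I.

In the first two regimes the ground state is unique. In the canted regime every ground state satisfies

$$
|M-M_*|\le\tfrac12+O(N^{-1/2}).\tag{10}
$$

The states (13) and (15) hold up to errors that vanish in norm. The entropies (16) and (17) hold up to $o(1)$.

**Table I.** Ground states for regular couplings. $\mathrm{Int}$ denotes the nearest allowed value.

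| Regime | Minimizer $P$ | Magnetization | State | Entropy |
|---|---|---|---|---|
| Saturated | $\pm(1,1)$ | $\pm N/2$ | $\vert\pm S_a,\pm S_b\rangle$, exactly | $0$ |
| Antiparallel | $\pm(1,-1)$ | $\pm(N_a-N_b)/2$ | Eq. (13) | Eq. (16) |
| Canted | interior | $\mathrm{Int}(M_*)$ | Eq. (15) | Eq. (17) |

Thus the canted ground state is unique, with $M=\mathrm{Int}(M_*)$ exactly, unless $M_*$ is within $O(N^{-1/2})$ of a midpoint between allowed values. In that case only those two values can occur.

First-order boundaries can also be located. Suppose the limiting energy has finitely many minimizers. Assume that each is an interior point with positive definite Hessian, or a corner with $\epsilon_a,\epsilon_b>0$ and $\epsilon_a\epsilon_b>4k^2$. Let $P_i$ be the corresponding local minimizers of $U$. Put $\omega_\alpha=\epsilon_\alpha/s_\alpha$, $\Omega=2k/\sqrt{s_as_b}$ and

$$
E_i=U(P_i)+\frac12\times\begin{cases}\omega_a+\omega_b&\text{(saturated)},\\ \sqrt{(\omega_a+\omega_b)^2-4\Omega^2}&\text{(antiparallel)},\\ \omega&\text{(canted)}.\end{cases}\tag{11}
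$$

The ground energy is then $\min_iE_i+o(N)$. The weight of the ground state near $P_i$ tends to zero if $E_i$ exceeds this minimum by a fixed positive multiple of $N$.

### C. The entanglement threshold at any atom number

Define

$$
\mu_a=-B_a-(N_a-1)C_a-J_zN_b/2,
$$

and define $\mu_b$ by exchanging $a$ and $b$.

**Theorem 3.** The state $|S_a,S_b\rangle$ can be a ground state only if

$$
\mu_a,\mu_b>0,\qquad \mu_a\mu_b\ge K_e^2N_aN_b .\tag{12}
$$

Let $r=\sqrt{\mu_aN_b/(\mu_bN_a)}$. Condition (12) is also sufficient if, for some $\lambda\in[0,1]$,

$$
C_a\ge-\lambda|K_e|r,\qquad C_b\ge-\lambda|K_e|/r,\qquad J_z\ge-2(1-\lambda)|K_e| .
$$

The same statements hold for $|-S_a,-S_b\rangle$ with both fields reversed.

In particular, let $C_a,C_b\ge0$ and $J_z\ge-2|K_e|$. Then, at every $N_a$ and $N_b$, all ground states are entangled if and only if the fields lie outside the region (12) and its reflection. This extends the hyperbola of Ref. [7] to unequal spins with single-ion terms.

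### D. Comparison with the solvable family

Impose (2) with $K_e>0$. Write $\rho_a=s_a\sqrt{1-x^2}$, $\rho_b=s_b\sqrt{1-y^2}$ and $M=s_ax+s_by$. Then

$$
U=K_e(\rho_a-\rho_b)^2+(K_e+C)M^2+BM+\text{const}.
$$

The crossover regime of Ref. [4] is regular and canted, with $\rho_a=\rho_b=\rho$. On that curve $g=2K_e\rho^2$ and $\partial^2U=2K_eM^2/\rho^2$, so $\omega=2K_e|M|$. Equation (9) gives

$$
|M_*|=\frac{|B|-K_e}{2(K_e+C)} .
$$

This is precisely the quantity that Wang and Shi round to the nearest integer. Equation (9) is its extension to six couplings.

## III. Bosonic form of the ground states

The state $|X,Y\rangle$ has $S_a\pm X$ atoms in the modes $a_\uparrow,a_\downarrow$ and $S_b\pm Y$ atoms in $b_\uparrow,b_\downarrow$. Let $\varsigma=-\operatorname{sgn}K_e$.

### A. Antiparallel regime

For $P=(1,-1)$, define $\gamma\in(0,1)$ by $\gamma+1/\gamma=(\omega_a+\omega_b)/\Omega$. Then

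$$
|G\rangle\simeq\sqrt{1-\gamma^2}\,\sum_{n=0}^{N_b}(\varsigma\gamma)^n\,|S_a-n,-S_b+n\rangle .\tag{13}
$$

The opposite corner follows by reversing all spins. This is the form obtained in Ref. [5] for $B_\alpha=C_\alpha=0$.

Up to normalization and a vanishing error, (13) equals

$$
(a_\uparrow^\dagger)^{N_a-N_b}\big(a_\uparrow^\dagger b_\downarrow^\dagger+\varsigma z\,a_\downarrow^\dagger b_\uparrow^\dagger\big)^{N_b}|0\rangle,\qquad z=\gamma\sqrt{N_a/N_b}.\tag{14}
$$

Indeed, successive amplitudes in (14) have the ratio $\varsigma z\sqrt{(N_b-n)/(N_a-n)}$. Its modulus is at most $\gamma$, and it approaches $\varsigma\gamma$ at fixed $n$, so dominated convergence applies.

Throughout this regime the ground state is therefore a polarized entangled BEC, with the singlet replaced by a deformed pair. States of the form (14) are the generalized edge states of Ref. [15].

### B. Canted regime

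Here

$$
|G\rangle\simeq(2\pi\sigma^2)^{-1/4}\sum_X\varsigma^{S_a-X}e^{-(X-s_ax)^2/4\sigma^2}\,|X,M-X\rangle,\qquad \sigma^2=\frac{g}{2\omega}.\tag{15}
$$

All four modes are macroscopically occupied, and $\sigma$ is of order $\sqrt N$.

## IV. Entanglement and stability

We measure entanglement by the von Neumann entropy $\mathcal E$ of either species, with natural logarithms. In the antiparallel regime,

$$
\mathcal E=-\ln(1-\gamma^2)-\frac{\gamma^2\ln\gamma^2}{1-\gamma^2}+o(1).\tag{16}
$$

In the canted regime,

$$
\mathcal E=\tfrac12\ln\frac{\pi e\,g}{\omega}+o(1)=\tfrac12\ln N+O(1).\tag{17}
$$

For the crossover states with $N_a=N_b$, this gives $\mathcal E=\frac12\ln[\pi e(N_a^2-M^2)/(4|M|)]+o(1)$. That entropy was computed numerically in Ref. [4].

We can now test the stability expected in Ref. [4] against fixed small changes of $K_e,J_z,C_\alpha$ and $B_\alpha/N$.

*Collinear regimes.* At a regular corner the expectation is correct. A small perturbation leaves $M$ unchanged, and a saturated state does not change at all. The overlap of two antiparallel states tends to

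$$
\frac{\sqrt{(1-\gamma^2)(1-\gamma'^2)}}{1-\gamma\gamma'},
$$

which approaches one as the perturbation is reduced.

*Crossover regime.* Add $\beta N(S_{az}-S_{bz})$, with any small fixed $\beta\ne0$. On the curve $\rho_a=\rho_b$ we now have $\partial U=2\beta N$, so the minimizer lies a finite distance from this curve. The new Gaussian (15) is displaced by order $N$ from the crossover state with the same $M$, while both widths are of order $\sqrt N$. Its overlap with every crossover state $|S,\pm S\rangle$ therefore tends to zero.

*Singlet regime.* For $N_a=N_b$, the singlet has equal weight on $N_a+1$ basis states. A regular ground state has all but an arbitrarily small part of its weight on $O(\sqrt N)$ basis states, so the overlap again tends to zero. By Theorem 1(c), this happens for almost every fixed perturbation. The entropy falls from $\ln(N_a+1)$ to at most $\frac12\ln N+O(1)$. This agrees with the narrowing of the entanglement peak seen numerically in Refs. [2,16].

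## V. Summary

We have determined the classical phase diagram of (1) for all couplings with $K_e\ne0$. For almost all of them we have obtained the quantum ground state, its magnetization and its entanglement at large $N$. We have also located the nondegenerate first-order transitions, and found the exact entanglement threshold at every atom number on a six-dimensional set.

Theorem 2 is asymptotic, and its errors are not uniform near phase boundaries. We have not found the wave function at continuous transitions or at continuously degenerate minima. There, Theorem 1 and the bound (B2) still show where the ground state concentrates. The single-mode couplings have been taken as given throughout.

## Appendix A: Global minima of the classical energy

A point on a side of the square, other than a corner, is not a minimizer. Moving it inward by $\delta$ lowers $U$ by an amount of order $\sqrt\delta$.

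### 1. Interior points

Equation (6) says that $\nabla U(P)=0$. Fix such a point, and let $Q(u,v)=c_au^2+c_bv^2+juv$.

There are three ways to group the four factors $1\pm x$, $1\pm y$ into two products $F_1$ and $F_2$. For each grouping, put

$$
\tau=\sqrt{F_2(P)/F_1(P)},\qquad W=\big(\sqrt{\tau F_1}-\sqrt{F_2/\tau}\big)^2 .
$$

Both $W$ and $\nabla W$ vanish at $P$. Therefore

$$
U-kW=Q(x,y)+h_ax+h_by-k(\tau F_1+F_2/\tau)\tag{A1}
$$

is a quadratic polynomial that is stationary at $P$. For $P'=P+(u,v)$ in the square, this gives three identities,

$$
U(P')-U(P)=Q(u,v)+kd_i(u,v)+kW_i(P').\tag{A2}
$$

With $\kappa_\pm=(1\pm xy)/\sqrt{(1-x^2)(1-y^2)}$ evaluated at $P$, the forms $d_i$ are:

| $i$ | $F_1$ | $F_2$ | $d_i$ |
|---|---|---|---|
| 1 | $1-x^2$ | $1-y^2$ | $tu^2+v^2/t$ |
| 2 | $(1+x)(1+y)$ | $(1-x)(1-y)$ | $-2\kappa_+uv$ |
| 3 | $(1+x)(1-y)$ | $(1-x)(1+y)$ | $2\kappa_-uv$ |

We claim that $P$ is a global minimizer if and only if

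$$
R(u,v):=Q(u,v)+k\max_id_i(u,v)\ge0\quad\text{for all }(u,v)\in\mathbb R^2 .\tag{A3}
$$

Sufficiency follows from (A2), since $W_i\ge0$.

For necessity, draw the chord through $P$ in the direction $(u,v)$, and suppose that it meets no corner. Its ends lie on two different sides. Choose the grouping $i$ in which the factors vanishing on these sides form one product, say $F_1$. Then $F_1/F_2$ vanishes at both ends of the chord and is positive between them. There are two cases.

- If $F_1/F_2$ is not stationary along the chord at $P$, it takes its value at $P$ again at a second point $P'$. There $W_i(P')=0$.
- If it is stationary, then $W_i(P+\lambda(u,v))=O(\lambda^4)$.

In either case, (A2) and the minimality of $P$ give $Q+kd_i\ge0$ in this direction. Only finitely many directions were excluded, so (A3) follows by continuity.

Now let $j\ge0$; the other sign follows from $y\to-y$. On the axes, (A3) requires $c_a+kt\ge0$ and $c_b+k/t\ge0$. If either fails, $\Gamma=-\infty$. If both hold, then $Q+kd_1\ge0$ for $uv>0$. For $uv<0$, set $\zeta=t|u/v|$. Then $R/|uv|$ is the bracket in (4) minus $j$. This proves (a).

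The strict conditions in (c) are equivalent to $R\ge\delta(u^2+v^2)$ for some $\delta>0$. Apply (A3) to $U-\delta|P'-P|^2$, which has the same form as $U$. It follows that the strict conditions hold exactly when $P$ is the unique minimizer and has positive definite Hessian.

### 2. Corners

Write $x=\eta_a(1-2\lambda u)$ and $y=\eta_b(1-2\lambda v)$, where $u+v=1$ and $0\le\lambda\le1/\max(u,v)$. Then

$$
\frac{U-U(\eta_a,\eta_b)}{2\lambda}=\epsilon_au+\epsilon_bv-2\Big[2k\sqrt{uv(1-\lambda u)(1-\lambda v)}-\lambda q\Big].\tag{A4}
$$

It remains to show that $\Phi$ is twice the maximum of the bracket over $\lambda$.

For $uv>0$, put $\xi=(u+v)/2-uv\lambda$ and $p=|u-v|/2$. The bracket becomes

$$
2k\sqrt{\xi^2-p^2}-\frac{q}{uv}\Big(\frac{u+v}{2}-\xi\Big),\qquad p\le\xi\le\frac{u+v}2 .
$$

This is concave in $\xi$. Its derivative at the upper end is $k(u+v)/\sqrt{uv}+q/(uv)$. If that is nonnegative, the maximum is $2k\sqrt{uv}$.

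Otherwise $w=|q|/(uv)>2k$, and the maximum is $w(u+v)/2-p\sqrt{w^2-4k^2}$. These are the two lines of (5), which proves (b). The representation as a maximum also shows that $\Phi$ is jointly continuous in $u,v$ and the couplings.

### 3. Boundaries

Regularity is an open condition. Since $\min U$ is concave in $(h_a,h_b)$, it is differentiable almost everywhere, and there the minimizer is unique.

If this minimizer is interior with singular Hessian, the fields are a critical value of the map (6). Such values form a null set by Sard's theorem. If it is a corner where (8) is not strict, the fields lie on the boundary of a convex set, which is also null. This proves (c).

For (d), let $P'$ be a second interior minimizer, and choose $i$ attaining the maximum in $R(P'-P)$. By (A2) and (A3), $W_i(P')=0$, so $\nabla W_i(P')=0$ as well. The polynomial (A1) is then stationary at two distinct points. Its Hessian $A$ is therefore singular, and its linear coefficient lies in the range of $A$. The three groupings give the three cases listed.

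As an example, take $c_a=c_b=c>0$ and $j>2c+2k$. Choose $\tau+1/\tau=(j-2c)/k$ and $h_a=h_b=k(\tau-1/\tau)-2c\lambda$. Then

$$
U=c(x+y-\lambda)^2+kW_2+\text{const}.
$$

The curve $W_2=0$ joins $(1,-1)$ to $(-1,1)$ through the point $x=y=(1-\tau)/(1+\tau)$. For $\lambda$ strictly between $0$ and $2(1-\tau)/(1+\tau)$, it crosses $x+y=\lambda$ twice. This gives two coexisting canted states.

## Appendix B: Quantum ground states at large $N$

Below, $\Lambda$ and $\delta$ are positive constants independent of $N$, which may change from line to line. We use the sign convention in which the ground state $\psi$ is nonnegative, and call its energy $E_0$.

### 1. An exact identity

In the sector $M$, put $P_X=(X/s_a,(M-X)/s_b)$, $V(X)=U(P_X)$ and $g(X)=g(P_X)$.

The matrix element between $X$ and $X+1$ is exactly $-g(X+\frac12)/2$. The points $P_{X\pm1/2}$ lie in the square, and $g$ vanishes half a step beyond either end of the sector. Averaging the polynomial part of $V$ over $X\pm\frac12$ changes it by $-\Delta/4$, where $\Delta=J_z-C_a-C_b$.

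With $\bar V(X)=\frac12\sum_\pm V(X\pm\frac12)$, we therefore have

$$
(H\psi)(X)=\Big[\bar V(X)+\frac\Delta4\Big]\psi(X)+\frac12\sum_\pm g(X\pm\tfrac12)\,[\psi(X)-\psi(X\pm1)].\tag{B1}
$$

In particular, $E_0\ge\min U+\Delta/4$. A product of spin coherent states at a minimizer of $U$ gives $E_0\le\min U+\Lambda N$. Taking the expectation of (B1) yields

$$
\sum_X[\bar V(X)-\min U]\,\psi(X)^2+\frac12\sum_Xg(X+\tfrac12)\,[\psi(X+1)-\psi(X)]^2\le\Lambda N .\tag{B2}
$$

### 2. Collinear regimes

Let $n=S_a-\eta_aX$ and $m=S_b-\eta_bY$. By (A4) and the strictness of (8), $\bar V-\min U\ge\delta N(n+m)$ for large $N$. Then (B2) gives $\langle n+m\rangle\le\Lambda$.

Let $E_c$ be the diagonal element at $n=m=0$. It equals $U(P)+(\omega_a+\omega_b)/2+O(1)$. At fixed $n$ and $m$, the matrix elements of $H-E_c$ agree up to $O(1)$ with those of

$$
H_2=\omega_af_a^\dagger f_a+\omega_bf_b^\dagger f_b-\Omega\times\begin{cases}f_a^\dagger f_b+f_b^\dagger f_a,&\eta=1,\\ f_af_b+f_a^\dagger f_b^\dagger,&\eta=-1.\end{cases}
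$$

Here $f_a$ and $f_b$ are boson operators with occupation numbers $n$ and $m$.

Taking $\lambda=0$ in the maximum defining $\Phi$ shows that $\Phi\ge4k\sqrt{uv}$. Strictness of (8) thus implies $\omega_a,\omega_b>0$ and $\omega_a\omega_b>\Omega^2$, with a margin that persists in the limit.

A Bogoliubov transformation now shows that $H_2$ has a unique ground state. For $\eta=1$ it is the vacuum. For $\eta=-1$ it is $\sqrt{1-\gamma^2}\sum_n\gamma^n|n,n\rangle$, with energy $-\Omega\gamma$.

Since $\langle n+m\rangle$ and $(E_0-E_c)/N$ are bounded, every sequence of ground states has a subsequence along which $\psi$ converges in norm and $(E_0-E_c)/N$ converges. Each row of the eigenvalue equation has at most three terms, so it passes to the limit. The limiting vector has finite $\langle n+m\rangle$, and is therefore an eigenvector of $\lim H_2/N$.

Using truncations of that operator's ground state as trial vectors shows that the eigenvalue is the lowest one. Hence $\psi$ converges to this ground state.

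Because $\psi$ has definite $M$, its magnetization equals that of the corner for all large $N$. Uniqueness follows from the Perron–Frobenius theorem. For $\eta=1$ the sector is one-dimensional, so the product state is exact.

Finally, let $p_n$ be the Schmidt weights. Hölder's inequality gives

$$
\sum_{n>L}p_n|\ln p_n|\le\Lambda\sum_{n>L}p_n^{3/4}\le\Lambda\langle n\rangle^{3/4}\Big(\sum_{n>L}n^{-3}\Big)^{1/4}.
$$

The tails are uniformly small, so the entropy converges. This proves (16).

### 3. Canted regime

The function $U/N^2$ converges uniformly on the square, and with all derivatives near the limiting minimizer. For large $N$ it therefore has a unique minimizer $P=(x,y)$, and $U(P')-U(P)\ge\delta N^2|P'-P|^2$. With $M_0=s_ax+s_by$, (B2) gives

$$
|M-M_0|\le\Lambda\sqrt N,\qquad \langle(X-s_ax)^2\rangle\le\Lambda N .\tag{B3}
$$

*Trial states.* In each sector obeying (B3), $V$ has a nondegenerate local minimum $X_M=s_ax+O(|M-M_0|)$. Put $X=X_M+\sqrt N\,\xi$. On smooth functions of $\xi$, Taylor expansion of (B1) gives

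$$
H-V(X_M)=NL_0+N^{1/2}L_1+L_2+\cdots,\qquad L_0=-\frac{g}{2N^2}\frac{d^2}{d\xi^2}+\frac{V''}{2}\xi^2,
$$

with $g$ and $V''$ taken at $X_M$.

The $L_i$ are differential operators with polynomial coefficients, and $L_1$ is odd under $\xi\to-\xi$. They depend smoothly on $\theta$, the collection of $M/N$, $s_\alpha/N$ and the reduced couplings divided by $N^2$.

Second-order perturbation theory about the Gaussian ground state $\phi_0$ of $L_0$ produces a function $\phi_0+N^{-1/2}\phi_1+N^{-1}\phi_2$. Each $\phi_i$ is a polynomial times $\phi_0$, and the first-order energy vanishes by parity.

Sample this function on the lattice, discard the exponentially small part with $|X-X_M|>\delta N$, and normalize. Call the result $\phi$. The Taylor remainders are bounded by polynomials times a Gaussian, so

$$
\|(H-\tilde E_M)\phi\|=O(N^{-1/2}),\qquad \tilde E_M=V(X_M)+\tfrac12\omega(P_{X_M})+e_2(\theta),\tag{B4}
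$$

where $e_2$ is smooth. In particular, $E_0\le\tilde E_M+O(N^{-1/2})$ for every such sector.

*The energy.* Now let $M$ be the sector of $\psi$. In the window $|X-X_M|\le\delta N$ we have $g\ge\delta N^2$, so (B2) bounds the sum of $[\psi(X+1)-\psi(X)]^2$ there by $\Lambda/N$.

Summing differences of $\psi^2$ and using the Cauchy–Schwarz inequality gives $\psi^2\le\Lambda N^{-1/2}$ in the window. Outside it, the same bound follows from (B3).

At least half the weight lies within $\Lambda\sqrt N$ of $X_M$. On that interval, therefore, $\sum\psi\ge\delta N^{1/4}$, while the normalized Gaussian is at least $\delta N^{-1/4}$. Positivity of $\psi$ gives $\langle\psi|\phi\rangle\ge\delta$. Pairing (B4) with $\psi$ then yields

$$
E_0=\tilde E_M+O(N^{-1/2}).\tag{B5}
$$

*The magnetization.* Let $\chi=\mathbf s\cdot(\nabla^2U)^{-1}\mathbf s$, which is positive and of order one. Minimization at fixed $M$ gives

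$$
V(X_M)=U(P)+\frac{(M-M_0)^2}{2\chi}+O\Big(\frac{|M-M_0|^3}{N}\Big),
$$

$$
P_{X_M}=P+\frac{M-M_0}{\chi}(\nabla^2U)^{-1}\mathbf s+O\Big(\frac{(M-M_0)^2}{N^2}\Big).
$$

Across the range (B3), $e_2$ varies by $O(N^{-1/2})$. Expanding $\omega$ and completing the square, we obtain

$$
\tilde E_M=\text{const}+\frac{(M-M_*)^2}{2\chi}+O\big(N^{-1/2}[1+(M-M_*)^2]\big).\tag{B6}
$$

Comparing (B5) with the trial state in the sector $\mathrm{Int}(M_*)$ proves (10). It also gives $X_M=s_ax+O(1)$.

*The state.* Regard $N^{1/4}\psi$ as a step function of $\xi$. The bounds on its second moment and its differences make this family precompact in $L^2$.

Each fixed excited eigenfunction of $L_0$ gives a trial vector with residual $O(\sqrt N)$. Its approximate energy exceeds $E_0$ by at least $\delta N$, so its overlap with $\psi$ tends to zero. Every limit is therefore the Gaussian, which proves (15).

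The rescaled densities $\varrho=\sqrt N\psi^2$ converge in $L^1$, are uniformly bounded, and have bounded second moments. Hölder's inequality gives

$$
\int_{|\xi|>L}\varrho|\ln\varrho|\,d\xi\le\Lambda\int_{|\xi|>L}\varrho^{3/4}d\xi\le\Lambda L^{-5/4}.
$$

Hence their differential entropies converge to that of the Gaussian. Adding $\frac12\ln N$ proves (17) and completes the proof of Theorem 2.

### 4. First-order boundaries

Under the assumptions preceding (11), the lower bounds on $U-U(P_i)$ used above hold in a fixed neighborhood of each $P_i$. Outside these neighborhoods, $U-\min U\ge\delta N^2$, so by (B2) the weight there tends to zero.

The trial vectors above are local. They give $E_0\le E_i+o(N)$ for every $i$.

Suppose that the weight near $P_i$ stays bounded below along a subsequence. Then (B2) gives $U(P_i)\le\min U+\Lambda N$, together with the moment bounds for that part of $\psi$. At a corner, the argument of Sec. B.2 produces a nonzero limiting eigenvector. At an interior point, the overlap argument again gives (B5), and (B6) applies. In both cases $E_0\ge E_i-o(N)$.

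At least one $P_i$ carries such a weight, which proves both statements following (11).

## Appendix C: The exact threshold

Let $n=S_a-S_{az}$, $m=S_b-S_{bz}$, $K=|K_e|$ and $T=S_a^+S_b^-+S_a^-S_b^+$. With $E_\uparrow$ the energy of $|S_a,S_b\rangle$,

$$
H-E_\uparrow=\mu_an+\mu_bm+C_an(n-1)+C_bm(m-1)+J_znm-KT .
$$

In the sector $n+m=1$, this is a $2\times2$ matrix with diagonal entries $\mu_a,\mu_b$ and off-diagonal entry $-K\sqrt{N_aN_b}$. It is nonnegative exactly when (12) holds. This proves necessity.

For sufficiency, put $\tau=N_b/(rN_a)$ and use $D^\dagger D\ge0$ for the two operators

$$
D=r^{1/2}S_a^+-r^{-1/2}S_b^+,\qquad D=\tau^{1/2}a_\uparrow b_\downarrow-\tau^{-1/2}a_\downarrow b_\uparrow .
$$

Their kernels correspond to the states of Refs. [15] and [7], respectively. They give

$$
T\le rN_an+N_bm/r-rn(n-1)-m(m-1)/r,
$$

$$
T\le rN_an+N_bm/r-(\tau+1/\tau)\,nm .
$$

Combining these with weights $\lambda$ and $1-\lambda$, we find

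$$
\begin{aligned}
H-E_\uparrow\ge{}&(\mu_a-KrN_a)\,n+(\mu_b-KN_b/r)\,m\\
&+(C_a+\lambda Kr)\,n(n-1)+(C_b+\lambda K/r)\,m(m-1)\\
&+\big[J_z+(1-\lambda)K(\tau+1/\tau)\big]\,nm .
\end{aligned}
$$

The first two coefficients are nonnegative by (12). The other three are nonnegative by hypothesis, since $\tau+1/\tau\ge2$. This proves Theorem 3.
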